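# A SHORT PROOF OF GLOBAL WELL-POSEDNESS AND OPTIMAL DECAY FOR THE FRACTIONAL NAVIER–STOKES–POISSON SYSTEM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Xu and Zhang recently proved global well-posedness, propagation of negative Sobolev norms and optimal time decay for the compressible Navier–Stokes system in $\mathbb R^3$ with viscosity of order $2\alpha\in[1,2]$ and a repulsive Riesz interaction with exponent $\beta\in[0,1]$. We give a short, self-contained proof of their theorem, including the construction of the solution and its uniqueness. One Lyapunov function in Fourier space is used at two levels of regularity. One Gronwall argument at low frequencies then gives the decay, the negative Sobolev bound and the matching lower bounds. The nonlinear estimates need only the inequalities of Hölder, Young and Sobolev. The proof also gives the optimal rate for the highest derivatives and removes a loss in the density estimate.

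## 1. Introduction

We study the Cauchy problem in $\mathbb R^3$ for

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)+\rho\nabla\phi=-\mathfrak L^\alpha u,\\
\Lambda^{2\beta}\phi=\rho-1,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}\tag{1.1}
$$

The unknowns are the density $\rho$, the velocity $u$ and the potential $\phi$. The pressure is $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\Lambda=(-\Delta)^{1/2}$. The viscous term is the fractional Lamé–Navier operator

$$
\mathfrak L^\alpha=\Lambda^{2\alpha}(\nu_{\rm T}\mathbb P_{\rm T}+\nu_{\rm L}\mathbb P_{\rm L}),\qquad \nu_{\rm T}=\mu^\alpha,\quad \nu_{\rm L}=(2\mu+\lambda)^\alpha,
$$

where $\mathbb P_{\rm L}=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P_{\rm T}=\mathbb I-\mathbb P_{\rm L}$.

For $\alpha=\beta=1$ this is the Navier–Stokes–Poisson system. Its decay was determined by Li, Matsumura and Zhang [6] for integrable data. Wang [12] treated data in negative Sobolev spaces by the method of Guo and Wang [5]. Wang and Zhang [11] considered $\alpha\in(1/2,1]$ and $\beta\in[1/2,1]$. The full range $\alpha\in[1/2,1]$, $\beta\in[0,1]$, together with the optimality of the rates, is due to Xu and Zhang [15]. Our purpose is to give a simpler proof of their theorem.

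Write
$$W:=(\rho-1,\,u,\,\Lambda^\beta\phi),\qquad\text{so that}\quad \Lambda^\beta\phi=\Lambda^{-\beta}(\rho-1).$$
By a global solution we mean a distributional solution with $\rho>0$ and $W\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^s)$.

**Theorem 1.1.** *Let $\alpha\in[1/2,1]$, $\beta\in[0,1]$, $\mu>0$, $2\mu+\lambda>0$ and $s>5/2$.*

(i) *There is $\delta_0>0$ such that, if $\delta:=\|W_0\|_{H^s}\le\delta_0$, then* (1.1) *has a unique global solution, and for all $t\ge0$,*

$$
\|W(t)\|_{H^s}^2+\int_0^t\Big(\|\Lambda^\alpha W\|_{H^{s-\alpha}}^2+\|\Lambda^{s+\alpha}u\|_{L^2}^2\Big)\,\mathrm d\tau\le C\delta^2.\tag{1.2}
$$

(ii) *If moreover $M_0:=\|\Lambda^{-\vartheta}W_0\|_{L^2}<\infty$ for some $\vartheta\in[0,3/2)$, then for all $t\ge 0$,*

$$
\|\Lambda^{-\vartheta}W(t)\|_{L^2}\le C(M_0+\delta),\tag{1.3}
$$

$$
\|\Lambda^\sigma W(t)\|_{L^2}\le C(M_0+\delta)(1+t)^{-\frac{\sigma+\vartheta}{2\alpha}},\qquad 0\le\sigma\le s,\tag{1.4}
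$$

$$
\|\Lambda^\sigma(\rho-1)(t)\|_{L^2}\le C(M_0+\delta)(1+t)^{-\frac{\sigma+\beta+\vartheta}{2\alpha}},\qquad 0\le\sigma\le s-\beta.\tag{1.5}
$$

(iii) *The exponent in* (1.4) *is optimal for each of $u$ and $\Lambda^\beta\phi$, and the exponent in* (1.5) *is optimal. More precisely, given $\vartheta\in[0,3/2)$ and $\kappa>0$, there are arbitrarily small data as in* (ii) *for which each of these bounds fails, whatever the constant, when its exponent is increased by $\kappa$.*

**Remark 1.2.** The choice $s=N\alpha$, $\sigma=l\alpha$ gives all of [15, Theorem 1.1]. There are three improvements.

- The bounds are linear in $M_0$ for every $\vartheta$, whereas those of [15] are quadratic when $\vartheta>3/2-\alpha$.
- Estimate (1.4) includes the top order $l=N$.
- Since $\beta\le2\alpha$, estimate (1.5) gives the full gain $\beta$ for every $l\le N-2$, in place of $\min\{\beta,(N-1-l)\alpha\}$.

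Part (iii) follows from two-sided bounds for special solutions. With $b=\vartheta+\varepsilon$ and $s=N_*\alpha$ in the notation of [15], the next statement contains [15, Theorem 1.6].

**Theorem 1.3.** *Let the parameters be as in Theorem 1.1 and let $0<b\le3/2$. There is a real profile $W_*$ with compact Fourier support, belonging to $\dot H^{-\vartheta}$ for all $\vartheta<b$, with the following property. For all small $\varepsilon>0$, the solution with data $W_0=\varepsilon W_*$ satisfies, for all $t\geq0$,*

$$
\|\Lambda^\sigma u(t)\|_{L^2}\asymp\|\Lambda^{\sigma+\beta}\phi(t)\|_{L^2}\asymp\varepsilon(1+t)^{-\frac{\sigma+b}{2\alpha}},\qquad 0\le\sigma\le s,
$$

$$
\|\Lambda^\sigma(\rho-1)(t)\|_{L^2}\asymp\varepsilon(1+t)^{-\frac{\sigma+\beta+b}{2\alpha}},\qquad 0\le\sigma\le s-\beta .
$$

Several ingredients of the proof have a history. Energy functions defined pointwise in frequency go back to Umeda, Kawashima and Shizuta [10]. Fourier splitting is due to Schonbek [9], and its combination with Duhamel's formula is classical; see also Wiegner [13]. The propagation of a negative Besov norm without smallness appears in Xin and Xu [14], and its relation to lower bounds is studied in [3].

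Fractional viscosity is known to smooth the density. See Bai, Miao, Tan and Xue [2], and Choi and Jung [4], who also estimate nonlinear terms by convolution inequalities. The work closest to ours in method is that of Liang, Luo and Yin [7] on two-dimensional flow without a potential. They use this smoothing in place of a nonlinear symmetrizer, and combine it with Fourier splitting and Gronwall's lemma to reach the top-order decay rate. For top-order decay in three dimensions without a potential, see Liu, Niu and Wu [8]. Our special data are a variant of the eigenmode data of [15].

The proof has three steps.

1. We merge the density and the potential into the single unknown $z=(1+\Lambda^{-2\beta})^{1/2}(\rho-1)$. The monotonicity of two symbols then removes $\beta$ from all nonlinear estimates.
2. We keep the full dissipation of $z$, whose symbol is $\min\{|\xi|^{2\alpha},|\xi|^{2-2\alpha}\}$. Only the continuity equation then needs a cancellation, and only the orders $0$ and $s$ need an energy estimate.
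3. We bound the nonlinearity in $L^1_tL^p_x$ by one Gronwall argument. This bound closes the decay estimate. It also keeps the solution within $O(\varepsilon^2)$ of the linear solution in the low-frequency norm, which gives the lower bounds.

This replaces the sound-speed variable, the density-weighted energy, the hierarchy of $N$ energy inequalities, the two-stage negative Sobolev argument and the Green matrix analysis of [15]. No fractional Leibniz, commutator or composition theorem is invoked, and no local existence theory is assumed.

Sections 2 and 3 prove uniform estimates for a frequency-truncated system. Section 4 removes the truncation and proves Theorem 1.1(i)–(ii). Section 5 proves Theorems 1.3 and 1.1(iii). Appendix A records the standard inequalities that we use.

**Notation.** We normalize the Fourier transform by $g(x)=\int e^{\mathrm ix\cdot\xi}\widehat g(\xi)\,\mathrm d\xi$, so that products become convolutions. We write $r=|\xi|$ and use the same letter for a multiplier and its symbol. Set

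$$
(g,h)_\sigma=\operatorname{Re}\int r^{2\sigma}\widehat g\cdot\overline{\widehat h}\,\mathrm d\xi,\qquad \|g\|_\sigma=\|r^\sigma\widehat g\|_{L^2},\qquad \|g\|_{H^\sigma}=\|(1+r)^\sigma\widehat g\|_{L^2},
$$

$$
|g|_{\mathcal A}=\|(1+r)\widehat g\|_{L^1},\qquad [g]_b=\sup_{0<R\le1}R^{-b}\|\widehat g\|_{L^2(r\le R)}.
$$

Thus $\|g\|_\sigma$ is a fixed multiple of $\|\Lambda^\sigma g\|_{L^2}$. For $0<b\le 3/2$, the exponent $p=p(b)$ is defined by $1/p=1/2+b/3$. Positive constants $c,C$, including those implicit in $\asymp$, depend only on the fixed parameters. The threshold $\delta_0$ does not depend on $\vartheta$ or $b$.

## 2. Energy estimates

Let $\varrho=\rho-1$ and

$$
Q=(1+r^{-2\beta})^{1/2},\qquad q=rQ,\qquad z=Q\varrho,\qquad U=(z,u).
$$

Then $|\widehat U|=|\widehat W|$, $|\widehat\varrho|\le|\widehat z|$ and $\nabla\varrho+\nabla\phi=Q\nabla z$. After division of the momentum equation by $\rho$, system (1.1) becomes

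$$
\partial_tU+LU=\mathcal N(U)=(f,G),\qquad LU=(Q\operatorname{div}u,\ Q\nabla z+\mathfrak L^\alpha u).\tag{2.1}
$$

Here

$$
f=\mathcal B(z,u),\qquad \mathcal B(z,v):=-Q\operatorname{div}(v\,Q^{-1}z),\qquad G=-u\cdot\nabla u-F(\varrho)\nabla\varrho+H(\varrho)\mathfrak L^\alpha u,
$$

with $F(\varrho)=(1+\varrho)^{\gamma-2}-1$ and $H(\varrho)=\varrho/(1+\varrho)$. Both functions vanish at $0$ and have bounded Taylor coefficients there, since $\gamma>1$.

As functions of $r$, $Q$ is nonincreasing and $q=(r^2+r^{2-2\beta})^{1/2}$ is nondecreasing. Hence $q(\eta+\zeta)\le(|\eta|+|\zeta|)Q(\eta)$, which gives

$$
|\widehat{\mathcal B(z,v)}|\le(r|\widehat z|)*|\widehat v|+|\widehat z|*(r|\widehat v|).\tag{2.2}
$$

Put $\omega=\min\{r^{2\alpha},r^{2-2\alpha}\}$. Since $1/2\le\alpha\le1$, it equals $r^{2\alpha}$ for $r\le1$ and $r^{2-2\alpha}$ for $r\ge1$. Therefore

$$
\min\{1,r^{2\alpha}\}\le\omega\le r^{2\alpha},\qquad \omega\le r\le q,\qquad \omega^{1/2}r^\alpha\le q.\tag{2.3}
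$$

With $y=\mathrm i\xi\cdot\widehat u/r$ and a constant $\kappa_0\in(0,1/2]$, define

$$
\mathfrak e=\tfrac12|\widehat U|^2-\kappa_0\frac\omega q\operatorname{Re}(\widehat z\,\overline y),\qquad \mathfrak d=\big(\omega|\widehat z|^2+r^{2\alpha}|\widehat u|^2\big)^{1/2}.
$$

By (2.3), $\frac14|\widehat U|^2\le\mathfrak e\le\frac34|\widehat U|^2$.

**Lemma 2.1.** *If $\kappa_0$ is small enough and $\partial_tU+LU=\mathcal N=(f,G)$ for an arbitrary source $\mathcal N$, then*

$$
\partial_t\mathfrak e+c\,\mathfrak d^2\le\operatorname{Re}(\widehat f\,\overline{\widehat z})+C|\widehat{\mathcal N}|\min\{|\widehat U|,r^{-\alpha}\mathfrak d\}.\tag{2.4}
$$

*Moreover, the symbol of $e^{-tL}$ has norm at most $1$ for $t\ge0$.*

*Proof.* Let $\nu_-=\min\{\nu_{\rm T},\nu_{\rm L}\}$. The coupling terms in $L$ are skew-adjoint, so

$$
\tfrac12\partial_t|\widehat U|^2+\nu_-r^{2\alpha}|\widehat u|^2\le\operatorname{Re}(\widehat f\,\overline{\widehat z})+|\widehat G||\widehat u|.
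$$

This proves the last assertion. Next,

$$
\partial_t\widehat z=-qy+\widehat f,\qquad \partial_ty=q\widehat z-\nu_{\rm L}r^{2\alpha}y+\mathrm i\xi\cdot\widehat G/r.
$$

Together with (2.3) and $|y|\le|\widehat u|$, these equations give

$$
-\frac\omega q\,\partial_t\operatorname{Re}(\widehat z\,\overline y)\le-\omega|\widehat z|^2+r^{2\alpha}|\widehat u|^2+\nu_{\rm L}\omega^{1/2}r^\alpha|\widehat z||\widehat u|+\frac\omega q\big(|\widehat f||\widehat u|+|\widehat G||\widehat z|\big).
$$

The mixed term is at most $\frac12\omega|\widehat z|^2+\frac12\nu_{\rm L}^2r^{2\alpha}|\widehat u|^2$. Choose $\kappa_0$ with $\kappa_0(2+\nu_{\rm L}^2)\le\nu_-$, and add $\kappa_0$ times this inequality to the first one. The source terms other than $\operatorname{Re}(\widehat f\,\overline{\widehat z})$ total at most $2|\widehat{\mathcal N}|(|\widehat u|+\frac\omega q|\widehat z|)$. Since $\omega/q\le\min\{1,\omega^{1/2}r^{-\alpha}\}$, we obtain (2.4). □

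The next lemma is the only nonlinear cancellation that we need.

**Lemma 2.2.** *Let $\sigma\ge0$, and let $z,v\in H^{\sigma+1}$ be real with finite $\mathcal A$-norms. With $\zeta=\xi-\eta$,*

$$
|(\mathcal B(z,v),z)_\sigma|\le C\iint_{|\eta|\le|\xi|}|\xi|^{2\sigma}|\zeta|\,|\widehat v(\zeta)||\widehat z(\eta)||\widehat z(\xi)|\,\mathrm d\eta\,\mathrm d\xi.\tag{2.5}
$$

*Proof.* Let $\varrho=Q^{-1}z$ and $\Phi(\xi)=r^{2\sigma}Q^2\xi$. The pairing is the real part of

$$
-\mathrm i\iint\Phi(\xi)\cdot\widehat v(\zeta)\,\widehat\varrho(\eta)\overline{\widehat\varrho(\xi)}\,\mathrm d\eta\,\mathrm d\xi,
$$

which converges absolutely by the argument for (2.2). Add the complex conjugate, exchange $\xi$ and $\eta$ in it, and use that $v$ is real. This replaces $\Phi(\xi)$ by $\frac12(\Phi(\xi)-\Phi(\eta))$. By symmetry, it suffices to show that

$$
|\Phi(\xi)-\Phi(\eta)|\le C|\xi|^{2\sigma}|\zeta|\,Q(\xi)Q(\eta)\qquad\text{for }|\eta|\le|\xi|.
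$$

If $|\zeta|\le|\xi|/2$, this follows from the mean value theorem, because $|\nabla\Phi|\le Cr^{2\sigma}Q^2$ and $Q(\xi)\le Q(\eta)$. If $|\zeta|>|\xi|/2$, write $|\Phi|=r^{2\sigma}qQ$. By monotonicity, both $|\Phi(\xi)|$ and $|\Phi(\eta)|$ are at most $|\xi|^{2\sigma}q(\xi)Q(\eta)$, and $q(\xi)\le2|\zeta|Q(\xi)$. □

We now introduce

$$
E_\sigma=\int r^{2\sigma}\mathfrak e\,\mathrm d\xi,\qquad D_\sigma=\int r^{2\sigma}\mathfrak d^2\,\mathrm d\xi,\qquad \mathcal E=E_0+E_s,\qquad \mathcal D=D_0+D_s,
$$

and abbreviate $a=|U|_{\mathcal A}$ and $Y=\|U\|_s+\sqrt{D_s}$. Then $E_\sigma\asymp\|U\|_\sigma^2$ and $\mathcal E\asymp\|U\|_{H^s}^2$. Separating $r\le1$ from $r\ge1$, we find

$$
\|U\|_\sigma^2\le\mathcal D\quad(\alpha\le\sigma\le s),\qquad \|u\|_{s+\alpha}^2\le D_s,\qquad \|U\|_{s+1-\alpha}\le Y.\tag{2.6}
$$

Since $\alpha<3/2$ and $s>5/2$, the Cauchy–Schwarz inequality gives

$$
a\le C(\|U\|_\alpha+\|U\|_s)\le C\min\{\sqrt{\mathcal E},\sqrt{\mathcal D}\}.\tag{2.7}
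$$

One function majorizes all the nonlinear terms. Suppose that $a\le1/2$, and define $V,g,h$ by

$$
\widehat V=|\widehat U|,\qquad \widehat g=r|\widehat U|+r^{2\alpha}|\widehat u|,\qquad h=\sum_{k\ge1}V^kg.
$$

Note that $\|V\|_{L^\infty}\le a$. By (2.2) and the Taylor expansions of $F$ and $H$,

$$
|\widehat{\mathcal N(U)}|\le C\,\widehat h.\tag{2.8}
$$

**Lemma 2.3.** *Let $U\in L^2$ be real, with compact Fourier support and $a\le1/2$. Then $\mathcal N=\mathcal N(U)$ satisfies*

$$
\|\mathcal N\|_0\le C\mathcal D,\qquad \|h\|_{L^p}\le C\|U\|_{3/2-b}\sqrt{\mathcal D}\quad(0<b\le3/2),\tag{2.9}
$$

$$
\|\mathcal N\|_{s-\alpha}\le CaY,\qquad |(f,z)_s|\le CaY\sqrt{D_s}.\tag{2.10}
$$

*Proof.* We have $|h|\le2|V||g|$, and $\|g\|_{L^2}\le C\sqrt{\mathcal D}$ by (2.6). The first bound in (2.9) follows from $\|V\|_{L^\infty}\le a$, (2.7) and (2.8). The second follows from Hölder's inequality and (A.2).

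In the convolution representing $V^kg$, write $\xi=\xi_0+\dots+\xi_k$, where $\xi_0$ is the frequency of $g$. If $m=\max_j|\xi_j|$, then

$$
|\xi|^{s-\alpha}|\xi_0|\le(k+1)^sm^{s+1-\alpha},\qquad |\xi|^{s-\alpha}|\xi_0|^{2\alpha}\le(k+1)^sm^s|\xi_0|^\alpha.
$$

Apply Young's inequality with the factor of largest frequency in $L^2$ and the other factors in $L^1$. This gives

$$
\|V^kg\|_{s-\alpha}\le C(k+1)^{s+1}a^k\big(\|U\|_{s+1-\alpha}+\|U\|_s+\|u\|_{s+\alpha}\big).
$$

Summing over $k$ and using (2.6) proves the first bound in (2.10).

For the second bound, use (2.5) with $\sigma=s$ and $v=u$. Where $|\zeta|\le|\eta|\le|\xi|$, we have $|\xi|\le2|\eta|$ and

$$
|\zeta|\le(1+|\zeta|)\min\{1,|\xi|\}\le(1+|\zeta|)\,\omega(\xi)^{1/2}.
$$

By Young's inequality, this region contributes at most $Ca\|z\|_s\sqrt{D_s}$. In the remaining region, $|\xi|/2\le|\zeta|\le2|\xi|$, so $|\xi|^{2s}|\zeta|\le C|\zeta|^{s+\alpha}|\xi|^{s+1-\alpha}$. It contributes at most $Ca\|u\|_{s+\alpha}\|z\|_{s+1-\alpha}$. We conclude by (2.6). □

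Let $J_n$ be the Fourier projection onto $\{r\le n\}$. We use the Friedrichs approximation

$$
\partial_tU+LU=J_n\mathcal N(U),\qquad U(0)=J_nU_0.\tag{2.11}
$$

**Proposition 2.4.** *If $\delta=\|U_0\|_{H^s}$ is small enough, independently of $n$, then* (2.11) *has a global solution with $U=J_nU$ and $a\le1/2$. Uniformly in $n$,*

$$
\sup_{t\ge0}\mathcal E(t)+\int_0^\infty\mathcal D\,\mathrm dt\le C\delta^2,\tag{2.12}
$$

$$
E_s'+cD_s\le C\mathcal DE_s.\tag{2.13}
$$

*Proof.* On the real subspace of $J_nL^2$, the operator $L$ is bounded and $J_n\mathcal N$ is Lipschitz on bounded subsets of $\{a<1/2\}$. Thus (2.11) is an ordinary differential equation, and its solution continues as long as $\mathcal E$ stays small.

Integrate (2.4) against $1$ and against $r^{2s}$. Since $U=J_nU$, Lemma 2.3 gives

$$
E_0'+cD_0\le C\sqrt{\mathcal E}\,\mathcal D,\qquad E_s'+cD_s\le CaD_s+Ca\sqrt{E_sD_s}.
$$

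While $\mathcal E$ is small, the second inequality and (2.7) imply (2.13). Adding the first inequality to (2.13), we obtain $\mathcal E'+c\mathcal D\le C\sqrt{\mathcal E}\,\mathcal D$. Hence $\mathcal E$ is nonincreasing if it is initially small, and (2.12) follows. □

## 3. Negative Sobolev estimates

The next proposition supplies everything needed for the large-time behavior.

**Proposition 3.1.** *Let $U$ be the solution in Proposition 2.4. Let $0\le b\le3/2$, and suppose that $M:=\delta+[U_0]_b<\infty$. Then, uniformly in $n$ and $t\geq 0$,*

$$
\|U(t)\|_\sigma\le CM(1+t)^{-\frac{\sigma+b}{2\alpha}},\qquad 0\le\sigma\le s.\tag{3.1}
$$

*Moreover, $Z(t):=U(t)-e^{-tL}U(0)$ satisfies*

$$
[Z(t)]_b\le C\delta M\quad(0<b\le3/2),\qquad \|Z(t)\|_{-b}\le C\delta M\quad(0<b<3/2).\tag{3.2}
$$

*Proof.* Set $M(t)=\delta+\sup_{\tau\le t}[U(\tau)]_b$. If $b=0$, then $M(t)\le C\delta$ by (2.12). If $b>0$, Duhamel's formula, Lemma 2.1 and (2.8) give $|\widehat Z(t)|\le C\int_0^t\widehat h\,\mathrm d\tau$. By (A.3) and (2.9),

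$$
[Z(t)]_b\le C\int_0^t\|U\|_{3/2-b}\sqrt{\mathcal D}\,\mathrm d\tau,\qquad M(t)\le M+C\int_0^t\|U\|_{3/2-b}\sqrt{\mathcal D}\,\mathrm d\tau.\tag{3.3}
$$

The first integral also bounds $\|Z(t)\|_{-b}$ when $b<3/2$. In particular, $M(t)$ is finite for every $t$.

We first prove (3.1) with $M(t)$ in place of $M$. For $0<R\le1$, we have $\omega\ge R^{2\alpha}$ on $\{r\ge R\}$, so

$$
D_s\ge R^{2\alpha}\big(\|U\|_s^2-R^{2s+2b}M(t)^2\big).
$$

Inserting this in (2.13) gives, for some $c_1>0$,

$$
E_s'+c_1R^{2\alpha}E_s\le C\mathcal DE_s+CR^{2\alpha+2s+2b}M(t)^2.
$$

Put $j=1+(s+b)/\alpha$ and choose $R=(1+c_1t/j)^{-1/(2\alpha)}$. Then

$$
\frac{\mathrm d}{\mathrm dt}\big(R^{-2\alpha j}E_s\big)\le C\mathcal D\,R^{-2\alpha j}E_s+CM(t)^2.
$$

Since $M(t)$ is nondecreasing, Gronwall's lemma and (2.12) give $R^{-2\alpha j}E_s\le C(1+t)M(t)^2$. That is, $\|U\|_s\le CM(t)R^{s+b}$. Splitting once more at $r=R$, we get for $0\le\sigma\le s$

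$$
\|U(t)\|_\sigma\le R^{\sigma+b}M(t)+R^{\sigma-s}\|U(t)\|_s\le CM(t)(1+t)^{-\frac{\sigma+b}{2\alpha}}.\tag{3.4}
$$

This finishes the case $b=0$.

For $b>0$, take $\sigma=3/2-b$ in (3.4). The integrand in (3.3) is then at most $CM(\tau)\psi(\tau)$, where

$$
\psi(\tau)=(1+\tau)^{-\frac3{4\alpha}}\sqrt{\mathcal D(\tau)}.
$$

Since $3/(4\alpha)>1/2$, the Cauchy–Schwarz inequality and (2.12) give $\int_0^\infty\psi\,\mathrm d\tau\le C\delta$. Gronwall's lemma applied to (3.3) yields $M(t)\le CM$. Now (3.4) gives (3.1), and the integrals in (3.3) are at most $C\delta M$, which gives (3.2). □

## 4. Global well-posedness and decay estimates

Fix $s_0\in(5/2,s)$. One stability estimate gives both the convergence of the approximations and uniqueness.

**Lemma 4.1.** *There is $\delta_1>0$ with the following property. Let $U_1,U_2$ be real, with norms at most $\delta_1$ in $C([0,T];H^{s_0})$, and suppose that*

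$$
\partial_tU_i+LU_i=\mathcal N(U_i)+\mathcal R_i,\qquad \mathcal R_i\in L^2(0,T;L^2).
$$

*Then $\widetilde U=U_1-U_2$ satisfies*

$$
\sup_{[0,T]}\|\widetilde U\|_0^2\le C_T\Big(\|\widetilde U(0)\|_0^2+\int_0^T\|\mathcal R_1-\mathcal R_2\|_0^2\,\mathrm dt\Big).
$$

*Proof.* In this proof, $\mathfrak d$, $E_0$ and $D_0$ refer to $\widetilde U$. Put $X=\|\widetilde z\|_{H^{1-\alpha}}+\|\widetilde u\|_{H^\alpha}$. Then $\|\widetilde U\|_{H^{1-\alpha}}\le X$ and $X^2\le C(E_0+D_0)$. Write $\mathcal N(U_1)-\mathcal N(U_2)=(f_1+f_2,G_1+G_2)$, where

$$
f_1=\mathcal B(z_1,\widetilde u),\qquad f_2=\mathcal B(\widetilde z,u_2),\qquad G_1=-u_1\cdot\nabla\widetilde u-F(\varrho_1)\nabla\widetilde\varrho+H(\varrho_1)\mathfrak L^\alpha\widetilde u.
$$

The $\mathcal A$-norm is submultiplicative, so $U_i$, $F(\varrho_1)$ and $H(\varrho_1)$ have $\mathcal A$-norms at most $C\delta_1$. By (2.2) and (A.1),

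$$
\|f_1\|_{H^{\alpha-1}}+\|f_2\|_{H^{-\alpha}}+\|G_1\|_{H^{-\alpha}}\le C\delta_1X.
$$

The remaining term obeys the pointwise bound

$$
|G_2|\le C(|\widetilde\varrho|+|\widetilde u|)\big(|\nabla\varrho_2|+|\nabla u_2|+|\mathfrak L^\alpha u_2|\big).
$$

By (A.2), the last factor has $L^{3/\alpha}$ norm at most $C(\|U_2\|_{5/2-\alpha}+\|U_2\|_{3/2+\alpha})\le C\delta_1$. Hölder's inequality and (A.3) with $b=\alpha$ then give $\|G_2\|_{H^{-\alpha}}\le C\delta_1X$. Since $\alpha-1\ge-\alpha$, we have shown that

$$
\|\mathcal N(U_1)-\mathcal N(U_2)\|_{H^{-\alpha}}\le C\delta_1X.
$$

Also, $|(f_1,\widetilde z)_0|\le C\delta_1X^2$ by duality, and $|(f_2,\widetilde z)_0|\le C\delta_1X^2$ by Lemma 2.2 with $\sigma=0$.

We may integrate (2.4) for $\widetilde U$, because $\partial_t\widetilde U\in L^2(0,T;L^2)$. The minimum in (2.4) is at most $C(1+r)^{-\alpha}(|\widehat{\widetilde U}|+\mathfrak d)$. Hence

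$$
E_0'+cD_0\le C\delta_1(E_0+D_0)+C\|\mathcal R_1-\mathcal R_2\|_0\sqrt{E_0}.
$$

Take $\delta_1$ small and apply Gronwall's lemma. □

*Proof of Theorem 1.1*(i). Let $U^{(n)}$ be the solutions of (2.11). By (2.12), we can choose $\delta_0$ so that $\|U^{(n)}(t)\|_{H^{s_0}}\le\delta_1/2$ for all $n$ and $t$. These functions solve (2.1) up to the errors $\mathcal R^{(n)}=(J_n-\mathbb I)\mathcal N(U^{(n)})$. By (2.10), (2.6) and (2.12),

$$
\int_0^\infty\|\mathcal R^{(n)}\|_0^2\,\mathrm dt\le n^{2\alpha-2s}\int_0^\infty\|\mathcal N(U^{(n)})\|_{s-\alpha}^2\,\mathrm dt\le Cn^{2\alpha-2s}\delta^2\longrightarrow0.
$$

Lemma 4.1 shows that $U^{(n)}$ is Cauchy in $C([0,T];L^2)$ for every $T$. By interpolation with (2.12), it converges in $C([0,T];H^{s_0})$.

The map $\mathcal N$ is continuous from a small ball of $H^{s_0}$ into $L^2$, by (2.2) and the embedding $H^{s_0}\subset W^{1,\infty}\cap H^2$. So the limit $U$ solves (2.1), with $\rho\ge1/2$. Fatou's lemma, (2.12) and (2.6) give (1.2). It also shows that (3.1) and (3.2) hold for $U$.

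Any other solution with the same data satisfies (2.1) and, by interpolation, is continuous in $H^{s_0}$. If it agrees with $U$ up to a finite time, its $H^{s_0}$ norm stays below $\delta_1$ for a little longer. Lemma 4.1 then shows that it still agrees with $U$ on this longer interval. Thus the two solutions coincide for all time. □

*Proof of Theorem 1.1*(ii). Recall that $|\widehat U|=|\widehat W|$. Since $[U_0]_\vartheta\le\|U_0\|_{-\vartheta}$, we may use (3.1) and (3.2) with $b=\vartheta$ and $M\le C(M_0+\delta)$. Estimate (3.1) is (1.4).

For $\vartheta>0$, Lemma 2.1 and (3.2) give $\|U(t)\|_{-\vartheta}\le\|U_0\|_{-\vartheta}+C\delta M$, which is (1.3). For $\vartheta=0$, (1.3) follows from (1.2). Finally, $\Lambda^\sigma\varrho=\Lambda^{\sigma+\beta}(\Lambda^\beta\phi)$, so (1.5) follows from (1.4) at order $\sigma+\beta$. □

## 5. Optimality of the decay rates

*Proof of Theorem 1.3.* For $0<r\le1$, let $\theta=\theta(r)$ be the root of largest modulus of

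$$
\theta^2+\nu_{\rm L}r^{2\alpha}\theta+q^2=0,
$$

taken in the upper half-plane if the roots are not real. The two roots are either conjugate or both negative. Their sum is $-\nu_{\rm L}r^{2\alpha}$ and their product is $q^2$. Since $r^{2\alpha}\le r\le q$, it follows that

$$
-\nu_{\rm L}r^{2\alpha}\le\operatorname{Re}\theta\le0,\qquad q\le|\theta|\le Cq.\tag{5.1}
$$

On the half-ball $\Omega=\{r\le1,\ \xi_1>0\}$, define

$$
\widehat U_*(\xi)=r^{b-3/2}\Big(1,\ \mathrm i\,\frac\theta q\,\frac\xi r\Big).
$$

Extend it by $\widehat U_*(-\xi)=\overline{\widehat U_*(\xi)}$, and by zero for $r>1$. Then $U_*$ is real and $|\widehat U_*|\le Cr^{b-3/2}$. Hence $[U_*]_b<\infty$, and $U_*$ lies in $H^s$ and in $\dot H^{-\vartheta}$ for all $\vartheta<b$. Direct substitution shows that $-\widehat{LU_*}=\theta\,\widehat U_*$ on $\Omega$.

Let $W_*$ correspond to $U_*$, and let $U$ be the solution with data $\varepsilon U_*$. Here $\delta\le M\le C\varepsilon$, so (3.1) gives the upper bounds for $u$ and $\Lambda^\beta\phi$.

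For the lower bounds, fix $t\geq0$ and put

$$
R=(1+t)^{-1/(2\alpha)},\qquad \Omega_R=\Omega\cap\{R/2\le r\le R\}.
$$

On $\Omega_R$ we have $\widehat U(t)=\varepsilon e^{t\theta}\widehat U_*+\widehat Z(t)$, and $|e^{t\theta}|\ge e^{-\nu_{\rm L}}$ by (5.1). Both the $z$-component and the $u$-component of $\widehat U_*$ have modulus at least $r^{b-3/2}$. By (3.2), $\|\widehat Z(t)\|_{L^2(\Omega_R)}\le C\varepsilon^2R^b$. Therefore

$$
\min\big\{\|\widehat z(t)\|_{L^2(\Omega_R)},\ \|\widehat u(t)\|_{L^2(\Omega_R)}\big\}\ge(c\varepsilon-C\varepsilon^2)R^b\ge\frac c2\,\varepsilon R^b
$$

for small $\varepsilon$, independently of $t$.

On $\Omega_R$ we also have $r^\sigma\ge(R/2)^\sigma$ and

$$
|\widehat{\Lambda^\beta\phi}|=(1+r^{2\beta})^{-1/2}|\widehat z|\ge|\widehat z|/\sqrt2.
$$

This proves the lower bounds for $u$ and $\Lambda^\beta\phi$. Both bounds for the density follow from $\Lambda^\sigma\varrho=\Lambda^{\sigma+\beta}(\Lambda^\beta\phi)$. □

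*Proof of Theorem 1.1*(iii). Choose $b\in(\vartheta,3/2]$ with $b<\vartheta+2\alpha\kappa$. For small $\varepsilon$, the data of Theorem 1.3 satisfy the hypotheses of (i) and (ii). The exponents in their lower bounds exceed those in (1.4) and (1.5) by $(b-\vartheta)/(2\alpha)<\kappa$. Letting $t\to\infty$ rules out each of the improved estimates. □

## Appendix A. Analytic tools

The inequality $(1+|\eta+\zeta|)^\sigma\le(1+|\eta|)(1+|\zeta|)^\sigma$ holds for $|\sigma|\le1$. Together with Young's inequality $L^1*L^2\subset L^2$, it gives

$$
\big\|(1+r)^\sigma\,(|\widehat g|*|\widehat h|)\big\|_{L^2}\le|g|_{\mathcal A}\|h\|_{H^\sigma},\qquad |\sigma|\le1.\tag{A.1}
$$

The case $\sigma=1$ of the same pointwise inequality gives $|gh|_{\mathcal A}\le|g|_{\mathcal A}|h|_{\mathcal A}$.

We use the Sobolev inequality [1, Theorem 1.38] in the form

$$
\|g\|_{L^{3/b}}\le C\|g\|_{3/2-b},\qquad 0<b\le3/2.\tag{A.2}
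$$

With $1/p=1/2+b/3$, we also have

$$
\|g\|_{-b}\le C\|g\|_{L^p}\quad(0<b<3/2),\qquad [g]_b\le C\|g\|_{L^p}\quad(0<b\le3/2).\tag{A.3}
$$

The first bound is the dual of (A.2) with $b$ replaced by $3/2-b$. It implies the second for $b<3/2$, because $[g]_b\le\|g\|_{-b}$. For $b=3/2$, the second bound follows from $\|\widehat g\|_{L^\infty}\le C\|g\|_{L^1}$.

## References

[1] H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] X. Bai, Q. Miao, C. Tan and L. Xue, Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment, arXiv:2207.02429.

[3] L. Brandolese, L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for the compressible Navier–Stokes equations, *Adv. Math.* 456 (2024).

[4] Y.-P. Choi and J. Jung, Regularity theory and low Mach number limit for the fractional Euler-alignment system, arXiv:2609.12429.

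[5] Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012), 2165–2208.

[6] H.-L. Li, A. Matsumura and G. Zhang, Optimal decay rate of the compressible Navier–Stokes–Poisson system in $\mathbb R^3$, *Arch. Ration. Mech. Anal.* 196 (2010), 681–713.

[7] C. Liang, Z. Luo and Z. Yin, Global regularity and sharp decay to the 2D hypo-viscous compressible Navier–Stokes equations, arXiv:2601.06889.

[8] M. Liu, L. Niu and Z. Wu, Existence and uniqueness of global strong solutions for 3D fractional compressible systems, *Electron. J. Differential Equations* 2025, No. 35, 1–33.

[9] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Rational Mech. Anal.* 88 (1985), 209–222.

[10] T. Umeda, S. Kawashima and Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, *Japan J. Appl. Math.* 1 (1984), 435–457.

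[11] S. Wang and S. Zhang, The initial value problem of the fractional compressible Navier–Stokes–Poisson system, *J. Differential Equations* (2025).

[12] Y. Wang, Decay of the Navier–Stokes–Poisson equations, *J. Differential Equations* 253 (2012), 273–297.

[13] M. Wiegner, Decay results for weak solutions of the Navier–Stokes equations on $\mathbb R^n$, *J. London Math. Soc.* (2) 35 (1987), 303–313.

[14] Z. Xin and J. Xu, Optimal decay for the compressible Navier–Stokes equations without additional smallness assumptions, arXiv:1812.11714.

[15] Y. Xu and J. Zhang, Negative Sobolev regularity and optimal decay for the fractional Navier–Stokes–Poisson system, arXiv:2610.15594.
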